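# Torsion quadruples with constant cross ratio: a short proof of the Bogomolov–Fu classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogomolov and Fu classified the quadruples of torsion points whose images in $E/\pm1\cong\mathbb P^1$ have a cross ratio independent of the elliptic curve $E$. Their proof is a long computer-assisted case analysis. We give a short proof by hand. The main point is that a constant cross ratio generates a field of degree at most 2. If this field is imaginary, its roots of unity control the orders of all sums and differences of the four points.

## 1. Introduction

Let $A=(\mathbb Q/\mathbb Z)^2$, with $\mathrm{SL}_2(\mathbb Z)$ acting on row vectors. A *quadruple* is a four-element subset $S$ of $A/\pm1$. We write it using representatives $P_1,\dots,P_4$, whose signs we may change freely. Let $n$ be the least common multiple of their orders. Put
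$$[z_1,z_2,z_3,z_4]=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)},\qquad J(z)=\frac{(z^2-z+1)^3}{z^2(z-1)^2}.$$

Let $E$ be an elliptic curve over an algebraically closed field $K$, and let $\pi:E\to\mathbb P^1$ be a quotient map by $\pm1$. A basis of $E[n]$ identifies $A[n]$ with $E[n]$. The class of $\pi(S)$ in $\mathfrak S_4\backslash(\mathbb P^1)^4/\mathrm{PGL}_2$ is then given by $J([\pi P_1,\dots,\pi P_4])$. Call $S$ *invariant* if this value is independent of $K$, $E$, $\pi$ and the basis.

**Theorem 1** (Bogomolov–Fu [1]). *A quadruple is invariant if and only if it is $\mathrm{SL}_2(\mathbb Z)$-equivalent to one of the following, and it is then equivalent to exactly one.*

1. $\{(0,a),(0,\frac14),(0,\frac12-a),(\frac12,\frac14)\}$, *where $a=0$ or $a=\frac1{2m}$ with an integer $m\ge3$;*
2. $\{(0,b),(\frac14,0),(\frac14,\frac12),(\frac12,b)\}$, *where $b=\frac1{2m}$ with an integer $m\ge2$;*
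3. $\{(0,\frac13),(\frac13,0),(\frac13,\frac13),(\frac13,\frac23)\}$;
4. $\{(0,\frac14),(\frac14,0),(\frac14,\frac14),(\frac14,\frac12)\}$;
5. $\{(0,\frac14),(\frac12,0),(\frac12,\frac14),(\frac12,\frac12)\}$;
6. $\{(0,\frac16),(\frac16,0),(\frac16,\frac16),(\frac13,\frac23)\}$;
7. $\{(0,\frac16),(\frac16,0),(\frac16,\frac13),(\frac13,\frac56)\}$;
8. $\{(0,\frac16),(\frac13,0),(\frac13,\frac16),(\frac13,\frac13)\}$;
9. $\{(0,\frac16),(\frac13,\frac16),(\frac13,\frac12),(\frac13,\frac56)\}$;
10. $\{(0,\frac18),(\frac14,\frac18),(\frac14,\frac38),(\frac12,\frac18)\}$;
11. $\{(0,\frac1{12}),(\frac13,\frac1{12}),(\frac13,\frac{11}{12}),(\frac12,\frac14)\}$.

*The value of $J$ is $27/4$ for (1), (2), (5); $0$ for (3), (6), (9), (11); $1/2$ for (4), (10); and $8/3$ for (7), (8).*

**Previous work.** Bogomolov, Fu and Tschinkel [2] raised the problem and used degeneration at a cusp to show that certain cross ratios are nonconstant. The only earlier proof of Theorem 1 that I know is that of [1]. It has three steps:

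- Orders of vanishing at the cusps give a combinatorial necessary condition.
- This condition is turned into a covering of $\mathbb Z$ by eight arithmetic progressions, and is solved by an extensive case analysis with several computer searches [1, Lemma 6].
- The resulting quadruples are verified by separate calculations on Jacobi and Hesse models.

Brunault [3] studies the same cross ratios as modular units, together with the Galois action on them.

**What is new.** The contribution of this paper is the proof. We use the *values* of the cross ratio at the cusps as well as its orders of vanishing. A real constant leads to a single geometric family (Lemmas 4 and 5). A nonreal constant forces all $P_i\pm P_j$ with $i\ne j$ to lie in $A[4]$, or all to lie in $A[6]$ (Lemma 6). This replaces the covering argument and all the computer searches. Sufficiency needs no addition formulas, because a holomorphic function on a compact modular curve is constant.

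Two arguments are taken from [1] and are reproved in full. One is the necessary condition in Lemma 3(a). The other is Lemma 4, which follows the last paragraph of the proof of [1, Lemma 6].

## 2. An intrinsic form of the theorem

A *form* is a map $\ell:A\to\mathbb Q/\mathbb Z$, $\ell(x,y)=ax+cy$, with $a,c$ coprime integers. Equivalently, $\ell(P)$ is the first coordinate of $P\gamma$ for some $\gamma\in\mathrm{SL}_2(\mathbb Z)$. We then call $\ell$ the form of $\gamma$.

Since $\mathrm{SL}_2(\mathbb Z)\to\mathrm{SL}_2(\mathbb Z/N)$ is onto, matrices and forms can be prescribed independently modulo coprime integers. Every point of order $m$ can be moved to $(0,\frac1m)$, so every point is killed by some form.

The *depth* of $P$ for $\ell$ is the distance $\|\ell(P)\|\in[0,\frac12]$ from $\ell(P)$ to the nearest integer. We call $S$

- *balanced* if, for every form, the middle two of its four depths, in increasing order, are equal;
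- *regular* if it is balanced and this middle depth is never $0$ or $\frac12$.

In a balanced quadruple, the middle depth is the only repeated one. Hence:

> **(R)** Two points of a regular quadruple never both have depth $0$, or both have depth $\frac12$.

If $T$ has order 2, its *halves* are the four solutions $\pm Q,\pm Q'$ of $2X=T$. We consider five types of quadruple.

- **Type H:** $\{P,P+T,Q,Q'\}$, where $\pm Q,\pm Q'$ are the halves of a point $T$ of order 2, and $2P\neq T$.
- **Type IV:** any four classes of order 4.
- **Type VI:** $\{t_i+U_i\}_{i=1}^4$, where the $t_i$ span the four one-dimensional subspaces of $A[3]$, the $U_i$ lie in $A[2]$, and $\sum U_i=0$.
- **Type VIII:** $\{P,P+U,R,R+V\}$, where $U\ne V$ have order 2 and $\pm2P,\pm2R$ are the four halves of $U+V$.
- **Type XII:** $\{Q+t_1,Q+t_2,Q+t_3,Q'\}$, where $\pm Q,\pm Q'$ are the halves of a point of order 2, and $\{t_1,t_2,t_3\}$ is an affine line in $A[3]$ not containing $0$.

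For $P=(r,\theta)$ and $\tau$ in the upper half plane, put $\wp_P(\tau)=\wp(r\tau+\theta;\mathbb Z\tau+\mathbb Z)$, with $\wp_0=\infty$. Define
$$\lambda=\lambda_S=[\wp_{P_1},\wp_{P_2},\wp_{P_3},\wp_{P_4}].$$
This function is holomorphic and omits the values $0$ and $1$. Homogeneity of $\wp$ gives
$$\lambda_S(\gamma\tau)=\lambda_{S\gamma}(\tau)\qquad(\gamma\in\mathrm{SL}_2(\mathbb Z)).$$
In particular, $\lambda$ is invariant under the principal congruence subgroup $\Gamma(n)$.

**Theorem 2.** *The following are equivalent: (i) $\lambda_S$ is constant; (ii) $S$ is balanced; (iii) $S$ has one of the five types.*

We prove this in §§3–6 and deduce Theorem 1 in §7.

## 3. The value at a cusp

Write $e(x)=\exp(2\pi\sqrt{-1}\,x)$.

**Lemma 3.** *Let $\gamma\in\mathrm{SL}_2(\mathbb Z)$, and write $P_i\gamma=\pm(r_i,\theta_i)$ with $0\le r_i\le\frac12$.*

*(a) If the middle two of the depths $r_i$ differ, then $\lambda$ is not constant.*

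*(b) If they both equal $s\in(0,\frac12)$, then $\lambda(\gamma\tau)\to[z_1,z_2,z_3,z_4]$ as $\operatorname{Im}\tau\to\infty$, where the $z_i$ are the four distinct points*
$$z_i=\begin{cases}\infty&\text{if } r_i<s,\\ e(\theta_i)&\text{if } r_i=s,\\ 0&\text{if } r_i>s.\end{cases}$$

*(c) If $S$ is regular, then $\lambda$ is constant.*

*Proof.* Put $q^s=e(s\tau)$ and $u=e(r\tau+\theta)$, with $0\le r\le\frac12$. By the Fourier expansion of $\wp$ [5, Theorem I.6.2], an affine map depending only on $\tau$ takes $\wp_{(r,\theta)}(\tau)$ to
$$X=\sum_{m\in\mathbb Z}\frac{q^mu}{(1-q^mu)^2}=\frac{u}{(1-u)^2}+O(|q|^{1/2}).$$
So for $0<s<\frac12$, the quantity $q^{-s}X$ tends to $\infty$, $e(\theta)$ or $0$ according as $r<s$, $r=s$ or $r>s$. Affine maps preserve cross ratios, and (b) follows. The $z_i$ are distinct because the classes $\pm P_i$ are distinct and at most one depth lies on each side of $s$.

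For (a), number the points so that $r_1\le r_2<s<r_3\le r_4$ for some $s$. The four rescaled values tend to $\infty,\infty,0,0$. Hence $\lambda(\gamma\tau)$ tends to $1$, a value that $\lambda$ omits.

For (c), part (b) shows that $\lambda$ is bounded at every cusp. It therefore extends to a holomorphic function on the compact connected modular curve $X(n)$. ∎

For regular $S$ we call $(z_1,\dots,z_4)$ the *limit tuple* at $\gamma$. All limit tuples of $S$ have the same cross ratio $\lambda$.

## 4. The harmonic family

Let $T$ have order 2, with halves $\pm Q,\pm Q'$, on an elliptic curve in characteristic other than 2. Translation by $T$ induces an involution of $\mathbb P^1$ whose fixed points are $\pi Q$ and $\pi Q'$. In a coordinate that puts these at $0$ and $\infty$, the involution is $x\mapsto-x$. Thus a quadruple of type H has cross ratio
$$[x,-x,0,\infty]=-1,\qquad\text{and } J(-1)=27/4. \tag{H}$$

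**Lemma 4.** *If $S$ is balanced but not regular, then $S$ has type H.*

*Proof.* For each form, translation by an element of $A[2]$ either preserves all depths or replaces every depth $r$ by $\frac12-r$. So these translations preserve balance. They also preserve type H. Using them and $\mathrm{SL}_2(\mathbb Z)$, we may assume that the form $x$ has middle depth $0$. Then
$$P_i=(0,\theta_i)\ \ (i=1,2,3),\qquad 0\le\theta_1<\theta_2<\theta_3\le\tfrac12,\qquad P_4=(r,\theta).$$

Balance for the forms $cx+y$ says that $cr+\theta\equiv\pm\theta_2$ for all $c\in\mathbb Z$. Since $P_4\ne\pm P_2$, we have $r\not\equiv0$. The coset $\theta+\mathbb Zr$ therefore consists of exactly the two elements $\pm\theta_2$. This forces $r=\frac12$, $\theta_2=\frac14$ and $P_4=\pm(\frac12,\frac14)$.

The form $x+2y$ now gives depths $\|2\theta_1\|,\frac12,\|2\theta_3\|,0$. So $\|2\theta_1\|=\|2\theta_3\|$, that is, $\theta_1+\theta_3=\frac12$. This is type H with $T=(0,\frac12)$. ∎

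**Lemma 5.** *If $S$ is regular and $\lambda$ is real, then $S$ has type H.*

*Proof.* Take $\gamma$ whose form $\ell$ kills $P_1$. In the limit tuple $z_1=\infty$, so $z_2,z_3,z_4$ are collinear. Each of them is $0$ or lies on the unit circle. After renumbering, they must be $0,z,-z$. Hence $\lambda=-1$ and $\ell(P_2)\neq0$. After a change of sign, we also have $P_4=P_3+V$, where $V$ has order 2 and $\ell(V)=0$.

Repeat the argument with a form killing $P_3$. Now $z_3=\infty$, and $\lambda=-1$ says that $z_4$ is the midpoint of $z_1$ and $z_2$. So $z_4=0$ and $z_2=-z_1$, and we may take $P_2=P_1+U$ with $U$ of order 2. Since $\ell(U)=\ell(P_2)\ne0=\ell(V)$, we have $U\ne V$.

Fix a complex elliptic curve. Translations by $U$ and $V$ induce distinct commuting involutions of $\mathbb P^1$. In a suitable coordinate these are $x\mapsto-x$ and $x\mapsto1/x$, and our four points are $a,-a,b,1/b$. If $b\in\{0,\infty\}$, then $\pm P_3,\pm P_4$ are the halves of $U$. Otherwise $[a,-a,b,1/b]=-1$ simplifies to $a^2=1$, so $\pm P_1,\pm P_2$ are the halves of $V$. In both cases $S$ has type H. ∎

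## 5. The key lemma

**Lemma 6.** *If $S$ is regular and $\lambda$ is not real, then there are $d\in\{4,6\}$ and $T\in A[2]$ such that $dP_i=T$ for all $i$.*

*Proof.* **Step 1: the field $F=\mathbb Q(\lambda)$ is imaginary quadratic.**

Let $(z_i)$ be the limit tuple at the identity matrix, $s$ the middle depth, and $I=\{i:r_i=s\}$. Then $\lambda=[z_1,\dots,z_4]$ lies in $\mathbb Q(e(1/n))$. For $k$ prime to $n$, let $\sigma_k$ be the automorphism $e(1/n)\mapsto e(k/n)$ of this field.

Choose $k'$ with $kk'\equiv1 \pmod n$ and $\gamma\in\mathrm{SL}_2(\mathbb Z)$ with $\gamma\equiv\operatorname{diag}(k',k)\pmod n$. Let $(z_i')$ be the limit tuple at $\gamma$. We have $\|k'r_i\|=\|k'r_j\|$ exactly when $r_i=r_j$. So the indices of middle depth are again those in $I$. Choose $\varepsilon=\pm1$ such that $\varepsilon k's\in(0,\frac12)$ modulo 1. Then
$$z_i'=z_i^{\varepsilon k}\qquad(i\in I).$$
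In each tuple, the entries outside $I$ are distinct elements of $\{0,\infty\}$. They are therefore either all unchanged or all inverted. In the second case, apply $z\mapsto1/z$ to the whole tuple $(z_i')$, which preserves its cross ratio. In either case we obtain
$$\lambda=\sigma_k(\lambda)\quad\text{or}\quad\lambda=\sigma_{-k}(\lambda).$$
So the stabilizer of $\lambda$ has index at most 2 in $(\mathbb Z/n)^\times$. As $\lambda$ is not real, $F$ is imaginary quadratic. In particular, there is $d\in\{4,6\}$ such that $\zeta^d=1$ for every root of unity $\zeta\in F$.

**Step 2: $d(P_i\pm P_j)=0$ for all $i\ne j$.**

The field $F$ does not depend on the numbering or the signs, so it suffices to treat $P_1-P_2$. Take the limit tuple $(z_i)$ at a matrix $\gamma$ whose form kills $P_1-P_2$. Then $P_1$ and $P_2$ have the middle depth, and $(P_1-P_2)\gamma=\pm(0,\theta_1-\theta_2)$. Thus $z_1/z_2$ is a root of unity with the same order as $P_1-P_2$.

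Since $\lambda$ is not real, the $z_i$ do not all lie on the unit circle. After swapping the indices 3, 4 and inverting the tuple if necessary, we have $z_4=\infty$. Then $\lambda=(z_1-z_3)/(z_2-z_3)$, and so
$$\frac{z_1}{z_2}=\begin{cases}\lambda&\text{if }z_3=0,\\ \lambda/\bar\lambda&\text{if }|z_3|=1.\end{cases}$$
In both cases $z_1/z_2\in F$, which proves Step 2.

We now have $dP_i=dP_j=-dP_j$ for all $i\ne j$, and the lemma follows. ∎

## 6. The four remaining types

**Lemma 7.** *Suppose that $dP_i=T\in A[2]$ for all $i$, where $d\in\{4,6\}$. Then $S$ is regular if and only if it has the type shown:*

| | $T=0$ | $T\neq0$ |
|---|---|---|
| $d=4$ | IV | VIII |
| $d=6$ | VI | XII |

*Proof.* When $T\ne0$, let $\pm Q,\pm Q'$ be its halves. Moving $T$ to $(0,\frac12)$ shows that, as $\ell$ varies, $(\ell(Q),\ell(Q'))$ takes exactly the six values
$$(0,\tfrac12),\qquad(\tfrac12,0),\qquad(\pm\tfrac14,\pm\tfrac14).$$

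**Case $d=4$, $T=0$.** If $P_i\in A[2]$, then a form killing $P_i-P_j$, for any $j\ne i$, violates (R). So a regular $S$ has type IV. Conversely, for every form the six classes of order 4 have depths $0,\frac14,\frac14,\frac14,\frac14,\frac12$. Any four of them have middle depth $\frac14$.

**Case $d=4$, $T\neq0$.** If $\ell(T)\ne0$, every depth is $\frac18$ or $\frac38$. Adding a point of order 2 that is not killed by $\ell$ interchanges these two values.

Let $S$ be regular, and choose signs so that $2P_i\in\{Q,Q'\}$. Two points with the same double differ by a point of order 2. This difference is not $T$, since a form killing $P_i$ also kills $P_i+T=5P_i$. So no three points have the same double, and
$$S=\{P,P+U,R,R+V\},\qquad 2P=Q,\quad 2R=Q',\quad U,V\in A[2]\setminus\{0,T\}.$$
If $U=V$, a form killing $T+U$ gives the unbalanced depths $\frac18,\frac18,\frac38,\frac38$. Hence $U+V=T$, and $S$ has type VIII.

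Conversely, in type VIII each form kills exactly one of $T,U,V$. If it kills $T$, the depths are $0,\frac14,\frac14,\frac12$. Otherwise three of the depths equal $\frac18$ or three equal $\frac38$. So $S$ is regular.

For $d=6$ we measure depths in twelfths. The depth of $Y+t$, for $Y\in A[4]$ and $t\in A[3]$, is given by the following table.

| | $\ell(t)=0$ | $\ell(t)=\frac13$ | $\ell(t)=-\frac13$ |
|---|---|---|---|
| $\ell(Y)=0$ | 0 | 4 | 4 |
| $\ell(Y)=\frac12$ | 6 | 2 | 2 |
| $\ell(Y)=\frac14$ | 3 | 5 | 1 |
| $\ell(Y)=-\frac14$ | 3 | 1 | 5 |

**Case $d=6$, $T=0$.** Write $P_i=t_i+U_i$ with $t_i\in A[3]$ and $U_i\in A[2]$. Let $S$ be regular. If $t_i,t_j$ were linearly dependent, some form would kill $t_i$, $t_j$ and $U_i-U_j$, violating (R). So the $t_i$ span the four one-dimensional subspaces.

Suppose $\sum U_i\ne0$, and choose $\ell$ modulo 2 not killing this sum. Then three of the $\ell(U_i)$ agree and the fourth differs. Choose $\ell$ modulo 3 to kill $t_i$ for one of those three indices. The depths are $0,2,4,4$ or $2,2,4,6$, which are unbalanced. Hence $S$ has type VI.

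Conversely, in type VI each form kills exactly one $t_i$ and an even number of the $U_i$. The depths are $(0,4,4,4)$, $(0,2,2,4)$, $(6,2,2,2)$ or $(6,4,4,2)$. So $S$ is regular.

**Case $d=6$, $T\neq0$.** Choose signs so that $P_i=Q_i+t_i$ with $Q_i\in\{Q,Q'\}$ and $t_i\in A[3]$. Let $S$ be regular. By (R),
$$\text{if $i\ne j$ and $Q_i=Q_j$, then $t_i,t_j$ are linearly independent.}\tag{$*$}$$

We claim that some one-dimensional subspace $L\subset A[3]$ contains $t_i$ for exactly one $i$. If one $t_i$ is zero, then $(*)$ shows that the other three are nonzero, and we take $L$ avoiding those three. If no $t_i$ is zero and the claim fails, then by $(*)$ we can renumber so that
$$t_3=\pm t_1,\qquad t_4=\pm t_2,\qquad Q_1=Q_2\ne Q_3=Q_4.$$
A form killing $P_1$ then gives the unbalanced depths $0,4,6,2$. This proves the claim.

Say $L$ contains only $t_4$. Consider forms with kernel $L$ on $A[3]$ and with $\ell(T)\ne0$. The depth of $P_4$ is 3, and each other depth is 1 or 5. By balance, those other three depths are equal. Taking $\ell(Q)=\ell(Q')$ shows that $\ell(t_1)=\ell(t_2)=\ell(t_3)$. Taking $\ell(Q)=-\ell(Q')$ then shows that $Q_1=Q_2=Q_3$; say they equal $Q$. So $\{t_1,t_2,t_3\}$ is a nonzero coset of $L$, and in particular $t_1+t_2+t_3=0$.

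If $t_4\neq0$, the same argument applies to the subspace $\langle t_1\rangle$ and gives $t_2+t_3+t_4=0$. Then $t_1=t_4\in L$, a contradiction. So $t_4=0$, and $Q_4=Q'$ by $(*)$. Hence $S$ has type XII.

Conversely, in type XII each form is either a nonzero constant on $\{t_1,t_2,t_3\}$ or takes three different values there. In the first case three depths are equal and lie in $\{1,2,4,5\}$. In the second case the depths are $(0,4,4,6)$, $(0,2,2,6)$ or $(1,3,3,5)$. So $S$ is regular. ∎

**Proof of Theorem 2.** Lemma 3(a) gives (i)⇒(ii).

For (ii)⇒(iii), apply Lemma 4 if $S$ is not regular. If $S$ is regular, then $\lambda$ is constant by Lemma 3(c). Apply Lemma 5 if $\lambda$ is real, and Lemmas 6 and 7 if it is not.

For (iii)⇒(i), use (H) for type H, and Lemmas 7 and 3(c) for the other types. ∎

## 7. Proof of Theorem 1

If $S$ is invariant, then $J\circ\lambda_S$ is constant, and hence so is $\lambda_S$. By Theorem 2, $S$ has one of the five types. It remains to list the orbits of these types, compute $J$, and pass to arbitrary bases and fields.

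### Orbits

Let $\rho$ be the shear $(x,y)\mapsto(x,x+y)$. It fixes every point $(0,y)$ and interchanges $(\frac12,0)$ and $(\frac12,\frac12)$.

*Type H.* Replacing $P$ by $P+T$ if necessary, we may assume that $P$ has even order $2m$. Move $P$ to $(0,\frac1{2m})$. Using $\rho$, we may take $T=(0,\frac12)$ or $T=(\frac12,0)$. In the first case $m\ne2$, and we get (1), with $m=1$ giving $a=0$. In the second case we get (2) if $m\ge2$. If $m=1$, we get (5) after applying $(x,y)\mapsto(y,-x)$.

*Type IV.* If the two omitted classes of order 4 have the same double, then $S$ consists of the halves of the other two points of order 2, and so has type H. Otherwise the omitted classes form a basis of $A[4]$, which has determinant 1 after a change of sign. These quadruples form one orbit, that of (4).

*Type VI.* Let $U,V,W$ denote the points of order 2, in any order. Up to permutation, $(U_i)$ is one of
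$$(0,0,0,0),\quad(0,U,V,W),\quad(U,U,V,V),\quad(0,0,U,U),\quad(U,U,U,U).$$
The group $\mathrm{SL}_2(\mathbb F_3)$ is doubly transitive on the four subspaces, and $\mathrm{SL}_2(\mathbb F_2)$ permutes $U,V,W$ arbitrarily. So each pattern is one orbit. Reading off $U_i=3P_i$ and $t_i=-2P_i$ identifies these orbits as (3), (6), (7), (8), (9), respectively.

*Type VIII.* Move $P$ to $(0,\frac18)$, and use $\rho$ to make $U=(\frac12,0)$ and $V=(\frac12,\frac12)$. Replacing $R$ by one of $\pm R,\pm R+V$, we get $R=(\frac14,\frac18)$ or $R=(\frac14,\frac58)$. The map $\rho^2$ interchanges these two points and fixes $P,U,V$. So there is one orbit, that of (10).

*Type XII.* The group $\mathrm{SL}_2(\mathbb Z/4)$ is transitive on the points $Q$ of order 4, and $Q$ determines $\pm Q'$. The group $\mathrm{SL}_2(\mathbb F_3)$ is transitive on the affine lines not containing $0$. So there is one orbit. Taking $Q=(0,-\frac14)$ and the line $y=\frac13$ gives (11).

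### Values and inequivalence

By (H), $J=27/4$ for (1), (2) and (5). In the other cases we read $J$ from the limit tuple at the identity matrix, using
$$[z\zeta,z,0,\infty]=\zeta,\qquad[z\zeta,z/\zeta,z,\infty]=-\zeta,\qquad J(\zeta)=\frac{(\zeta+\zeta^{-1}-1)^3}{\zeta+\zeta^{-1}-2}.$$

| Case | Orders | Limit tuple | Cross ratio after reordering | $J$ |
|---|---|---|---|---|
| (3) | 3, 3, 3, 3 | $\infty,1,e(\frac13),e(\frac23)$ | $-e(\frac13)$ | $0$ |
| (4) | 4, 4, 4, 4 | $\infty,1,e(\frac14),e(\frac12)$ | $-e(\frac14)$ | $1/2$ |
| (6) | 6, 6, 6, 3 | $\infty,1,e(\frac16),0$ | $e(\frac16)$ | $0$ |
| (7) | 6, 6, 6, 6 | $\infty,1,e(\frac13),0$ | $e(\frac13)$ | $8/3$ |
| (8) | 6, 3, 6, 3 | $\infty,1,e(\frac16),e(\frac13)$ | $-e(\frac16)$ | $8/3$ |
| (9) | 6, 6, 6, 6 | $\infty,e(\frac16),e(\frac12),e(\frac56)$ | $-e(\frac13)$ | $0$ |
| (10) | 8, 8, 8, 8 | $\infty,e(\frac18),e(\frac38),0$ | $e(\frac14)$ | $1/2$ |
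| (11) | 12, 12, 12, 4 | $\infty,e(\frac1{12}),e(-\frac1{12}),0$ | $e(\frac16)$ | $0$ |

The orders and $J$ distinguish these eight cases from one another and from type H.

Within type H, case (1) with $a=0$ has orders $1,2,4,4$, and case (5) has orders $2,2,4,4$. In the other members of (1) and (2), all orders exceed 2 and the largest is $2m$, so the orbit determines $m$. Finally, (1) has three points in a cyclic subgroup, whereas any three points of (2) generate a group containing $A[2]$. So no two quadruples in the list are equivalent.

### Arbitrary bases and fields

Changing $\pi$ composes it with a projective transformation, which does not affect $J$. Type H is settled by (H), so let $S$ lie in one of the other eight orbits.

Over $\mathbb C$, a change of basis replaces $S$ by $Sg$ with $g\in\mathrm{GL}_2(\mathbb Z/n)$. Each of the eight orbits was described above purely in terms of the group $A[n]$. So $Sg$ lies in the same orbit as $S$ and has the same $J$. The result follows in characteristic zero, since the curve and the basis are defined over a finitely generated field, which embeds in $\mathbb C$.

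In characteristic $p\nmid n$, let $\mathcal O$ be the valuation ring of an algebraic closure of the fraction field of the Witt ring $W(K)$. Lift a Weierstrass equation of $E$ to an elliptic curve $\tilde E$ over $\mathcal O$. The group scheme $\tilde E[n]$ is finite and flat, and it is étale because $p\nmid n$ [4, Theorem 2.3.1]. So the given basis lifts to a basis of $\tilde E[n]$. The four lifted $x$-coordinates have distinct reductions. Hence their $J$ lies in $\mathcal O$ and reduces to the value of $J$ on $E$. That value is therefore the stated rational number, read in $K$. This proves Theorem 1. ∎

**Remark.** In [1, Theorem 7], constancy is also proved in two situations where $p\mid n$, so that $E[n]$ has no basis but the four points still exist. Both follow from the arguments above. For (1), (2) and (5), the computation (H) needs only $p\ne2$. For (8) and (9) on an ordinary curve in characteristic 2, the point of order 2 lifts to $\tilde E[2](\mathcal O)$ by finite flatness. The lifted quadruple has type VI with the same pattern, and the same reduction argument applies.
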